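\documentclass{amsproc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}

\begin{document}

\title[The Fundamental Group of a Shrinking Ricci Soliton]{A Short Proof that Complete Shrinking Ricci Solitons have Finite Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Wylie's theorem that a complete Riemannian manifold with $\Ric+\mathcal{L}_Xg\geq\lambda g$, for some vector field $X$ and some $\lambda>0$, has finite fundamental group. Nothing further is assumed about $X$ or the curvature. The proof applies the second derivative test to a sum of two distance functions, as in the Myers type theorems of Wei--Wylie and Wu, and needs neither a cutoff function nor an upper curvature bound.
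\end{abstract}

\maketitle

\section{Introduction}

This note concerns connected, complete Riemannian manifolds $(M,g)$ on which a smooth vector field $X$ and a constant $\lambda>0$ satisfy
\begin{equation}\label{Main}
\Ric_g+\mathcal{L}_Xg\geq\lambda g.
\end{equation}
Here $\mathcal{L}$ denotes the Lie derivative. Equality defines the shrinking Ricci solitons, and for gradient $X$ the inequality is a positive lower bound on the Bakry--\'Emery tensor.

Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} showed that (\ref{Main}) forces compactness if $\|X\|$ is bounded. For unbounded $X$ this fails, as $\mathbb{R}^n$ with $X(x)=\lambda x/2$ shows. Wylie \cite{Wy} proved that the topological conclusion of Myers' theorem holds all the same.

\begin{thm}[Wylie]\label{Theorem}
The fundamental group of a complete Riemannian manifold satisfying (\ref{Main}) is finite.
\end{thm}

For gradient $X$ the theorem also follows from the finiteness of the weighted volume; see Morgan \cite{Mo} and Wei--Wylie \cite{WW}. A general $X$ has no potential with which to form this volume. Wylie instead uses an estimate of Hamilton \cite{Ha} for the integral of the Ricci curvature along a minimal geodesic. It is obtained by inserting a cutoff function in the second variation formula, splitting the geodesic into three parts, and controlling the resulting errors by upper Ricci bounds near the endpoints.

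We replace these integral estimates by a comparison of signs. Far from a point $p$, the distance from $p$ has negative drift Laplacian (Lemma \ref{Sign}). On the other hand, the sum of the distances from $p$ and $q$ attains its minimum along a minimal geodesic joining them. So no point of that geodesic is far from both ends (Theorem \ref{Distance}). The only constant needed at each end comes from the maximum of a continuous function on a small sphere.

The ingredients are known. The differential inequality (\ref{Mono}) below is due to Wei and Wylie \cite[Section 2]{WW} for gradient fields and to Wu \cite[Theorem 2.1]{Wu} in general. Both papers use the sum of two distance functions to prove Myers type theorems, for bounded potential and for bounded $\|X\|$ respectively; for an earlier use of this device see \cite{PS}. The closest result is the bound in \cite[Section 6]{WW} on the distance between two compact hypersurfaces in the gradient case. Theorem \ref{Distance} is its analogue for two small spheres and arbitrary $X$. The final passage to the universal cover is that of \cite{Wy}. Our contribution is to observe that, when started from small spheres, this argument requires no hypothesis on $X$ and proves all of Theorem \ref{Theorem}. We have not found this proof in the literature.

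\section{Proof of Theorem \ref{Theorem}}

Throughout, $(M,g)$ is complete and satisfies (\ref{Main}). Write $r_p=d(p,\cdot)$ and
\[
\Delta_Xu=\Delta u-2g(X,\nabla u),\qquad\text{where }\Delta u=\operatorname{tr}\Hess\,u.
\]
We use two standard facts that hold on every complete manifold. The first is Bochner's formula
\[
\tfrac12\Delta\|\nabla u\|^2=\|\Hess\,u\|^2+g(\nabla u,\nabla\Delta u)+\Ric(\nabla u,\nabla u).
\]
The second is that if $\gamma:[0,\ell]\to M$ is a unit speed minimal geodesic from $p$ and $0<t<\ell$, then $r_p$ is smooth with unit gradient near $\gamma(t)$, and $\nabla r_p=\gamma'(t)$ at $\gamma(t)$ (see \cite[Chapter 10]{Lee}).

\begin{dfn}
For $p\in M$ let $\varepsilon_p=\min\{1,\frac12\operatorname{inj}(p)\}$, so that $r_p$ is smooth near the compact sphere $S_p=\{r_p=\varepsilon_p\}$. Set
\[
R_p=\varepsilon_p+\frac1\lambda\max_{S_p}|\Delta_Xr_p|.
\]
\end{dfn}

The curvature hypothesis enters only through the next lemma.

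\begin{lemma}\label{Sign}
If $\gamma:[0,\ell]\to M$ is a unit speed minimal geodesic from $p$ and $R_p<t<\ell$, then $\Delta_Xr_p<0$ at $\gamma(t)$.
\end{lemma}

\begin{proof}
For $0<s<\ell$ put $m(s)=(\Delta_Xr_p)(\gamma(s))=(\Delta r_p)(\gamma(s))-2g(X,\gamma'(s))$. Differentiate the first term by Bochner's formula with $\|\nabla r_p\|=1$, and the second by $2\frac{d}{ds}g(X,\gamma')=2g(\nabla_{\gamma'}X,\gamma')=\mathcal{L}_Xg(\gamma',\gamma')$. This gives
\begin{equation}\label{Mono}
m'=-\|\Hess\,r_p\|^2-\Ric(\gamma',\gamma')-\mathcal{L}_Xg(\gamma',\gamma')\leq-\lambda.
\end{equation}
Since $\gamma(\varepsilon_p)\in S_p$, it follows that $m(t)\leq m(\varepsilon_p)-\lambda(t-\varepsilon_p)\leq\lambda(R_p-t)<0$.
\end{proof}

Applying the lemma from both ends of a geodesic bounds its length.

\begin{thm}\label{Distance}
For all $p,q\in M$ we have $d(p,q)\leq R_p+R_q$.
\end{thm}

\begin{proof}
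Otherwise a minimal geodesic from $p$ to $q$ contains a point $x$ with $r_p(x)>R_p$ and $r_q(x)>R_q$. The function $u=r_p+r_q$ is smooth near $x$, and Lemma \ref{Sign}, applied to the geodesic and to its reverse, gives $\Delta_Xu(x)<0$. But $u\geq d(p,q)=u(x)$ by the triangle inequality, so $x$ is a minimum of $u$. Hence $\nabla u(x)=0$ and $\Delta_Xu(x)=\Delta u(x)\geq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem}]
With the lifts of $g$ and $X$, the universal cover $\widetilde M$ is complete and satisfies (\ref{Main}). Fix $p\in\widetilde M$. Every deck transformation $h$ preserves the lifted metric and vector field, so $R_{h(p)}=R_p$, and Theorem \ref{Distance} gives
\[
d(p,h(p))\leq2R_p.
\]
Thus the fiber of $\widetilde M\to M$ through $p$ is bounded. It is also closed and discrete, hence finite by the Hopf--Rinow theorem. Its cardinality is the order of $\pi_1(M)$.
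\end{proof}

\end{document}
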